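\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bD}{\mathbf{\Delta}^0}
\newcommand{\res}{{\upharpoonright}}

\title{A short diagonal proof of the Day--Marks jump theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Day and Marks proved that if $G$ is a triangle-free analytic graph with an
edge, then there is no Borel homomorphism from its Louveau jump $G^*$ to
$G$. We prove this by a direct diagonal argument of about one page. It uses
no iterated jumps, Borel hierarchy, potential complexity, forcing or
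computability theory. The same argument determines all analytic graphs that
admit such a homomorphism: they are the edgeless graphs and the graphs with
a perfect clique.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{graph} on a Polish space $X$ is a symmetric irreflexive relation
$G\subseteq X^2$. We write $G\preceq_B H$ if there is a Borel homomorphism
from $G$ to $H$, that is, a Borel map sending adjacent vertices to adjacent
vertices. The \emph{Louveau jump} of $G$ is the graph $G^*$ on $X^\omega$
given by
\[
 x\mathrel{G^*}y\iff x_n\mathrel{G}y_n\text{ for all large }n.
\]
The main theorem of Day and Marks \cite{DM}, in the strongest form proved
there, is the following.

\begin{theorem}[Day--Marks]\label{main}
Let $G$ be a triangle-free (for example, bipartite) analytic graph on a
Polish space, with at least one edge. Then $G\preceq_B G^*$ and
$G^*\npreceq_B G$.
\end{theorem}

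If $G$ is Borel and bipartite then so is $G^*$. Hence there is no
$\preceq_B$-greatest bipartite Borel graph.

\subsection*{Previous proofs}
Day and Marks follow the strategy of Louveau's theorem for equivalence
relations \cite{Lo} (see also the account in \cite{CC}). They iterate the
jump through the countable ordinals, and show that $G^*\preceq_B G$ would
bound the potential Borel complexity of separating edges from pairs with a
common neighbour in all the iterates. A Baire category argument reduces this
to the problem of separating the $\alpha$th iterated Fr\'echet filter from
its dual ideal. The proof ends with the theorem of Debs and Saint Raymond
\cite{DS} that no $\bD_{\alpha+1}$ set does so.

Day and Marks reprove that non-separation theorem using iterated Turing
jumps of generic reals. Greenberg, Lecomte, Turetsky and Zelen\'y
\cite{GLTZ} recently gave another proof of it, by a forcing inspired by
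Steel's tagged trees. I know of no earlier proof of Theorem~\ref{main} that
avoids this route.

\subsection*{What is new}
Section~\ref{sec:proof} is a complete proof of Theorem~\ref{main} that uses
neither the non-separation theorem nor the reduction to it. We never measure
the complexity of a separating set. Given a Borel set $B$, we construct a
pair of vertices that has a common neighbour if it lies in $B$, and is an
edge if it does not. The only results quoted are three textbook facts. Here
$2=\{0,1\}$, and $\mu$ is the coin-tossing measure on $2^\omega$.

\begin{itemize}
\item \emph{Analytic separation} \cite[14.7]{Ke}. Two disjoint analytic
subsets of a Polish space can be separated by a Borel set.
\item \emph{Lusin's theorem} \cite[17.12]{Ke}. A $\mu$-measurable map from
$2^\omega$ to a separable metrizable space has continuous restrictions to
compact sets of measure arbitrarily close to $1$.
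\item \emph{The monotone class theorem} \cite[10.1]{Ke}, applied to the
algebra of clopen sets. Let $Z\subseteq 2^\omega\times2^\omega$. A family of
functions $Z\to2$ that contains the continuous ones and is closed under
pointwise limits of sequences contains all the Borel ones.
\end{itemize}

The other two sections are by-products and are not needed for
Theorem~\ref{main}. Section~\ref{sec:more} replaces ``triangle-free'' by the
optimal hypothesis, which appears to be a new result, and recovers Louveau's
theorem. Section~\ref{sec:DS} gives a short diagonal proof of the
Debs--Saint Raymond theorem itself.

\subsection*{Borrowed ideas}
Separating edges from pairs with a common neighbour is the idea of Day and
Marks. They also write a binary sequence as a sum of two points from a set on
which a Borel map is continuous. They do this with category, where we use
Steinhaus's measure argument. Representing Borel functions by a single filter
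limit goes back to Grimeisen \cite{Gr} and Kat\v{e}tov \cite{Ka}, and our
limit step is a version of this. Lemma~\ref{fix} plays the role of Kleene's
recursion theorem, and its proof is a leftmost-path approximation.

\section{The proof}\label{sec:proof}

Addition in $2$ and in $2^\omega$ is modulo $2$, and
$t\res m=(t(0),\dots,t(m-1))$. The first step says that the bits of $p+q$
can be made to depend, in any prescribed way, on a sequence of guesses that
converges to $(\varphi(p),\varphi(q))$.

\begin{lemma}\label{fix}
Let $X$ be separable and metrizable, let $\varphi\colon2^\omega\to X$ be
Borel, and let $c_m\colon X^2\to2$ $(m\in\omega)$ be any functions. There
are $p,q\in2^\omega$ and points $z_m\in X^2$ such that
\[
 z_m\to(\varphi(p),\varphi(q))\qquad\text{and}\qquad
 (p+q)(m)=c_m(z_m)\ \text{ for all }m.
\]
\end{lemma}

\begin{proof}
Choose a compact $K\subseteq2^\omega$ with $\mu(K)>1/2$ such that
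$\varphi\res K$ is continuous. For every $s\in2^\omega$ the sets $K$ and
$K+s$ meet, so $s$ is a sum of two elements of $K$.

Order pairs $(p,q)$ lexicographically by the sequence
$p(0),q(0),p(1),q(1),\dots$. Every nonempty closed set of pairs has a least
element, and every nondecreasing sequence of pairs converges. Define
$t\in2^\omega$ by recursion. Given $t\res m$, let $(p_m,q_m)$ be the least
pair in $K^2$ whose sum begins with $t\res m$, and put
\[
 z_m=(\varphi(p_m),\varphi(q_m)),\qquad t(m)=c_m(z_m).
\]
We are minimizing over smaller and smaller sets, so the pairs $(p_m,q_m)$
are nondecreasing and converge to some $(p,q)\in K^2$. Then $p+q=t$, and
$z_m\to(\varphi(p),\varphi(q))$ by continuity on $K$.
\end{proof}

\begin{proposition}\label{diag}
Let $X$ be Polish, $R_0,R_1\subseteq X^2$ and $a_0,a_1\in X$, and let
$h\colon X^\omega\to X$ be Borel. Suppose that for all $i,j\in2$ and
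$x,y\in X^\omega$:
\begin{enumerate}
\item[(a)] $(a_i,a_j)\in R_{i+j}$;
\item[(b)] if $(x_n,y_n)\in R_i$ for all large $n$, then
$(h(x),h(y))\in R_i$.
\end{enumerate}
Then for every Borel $f\colon X^2\to2$ there is $z\in X^2$ with
$z\in R_{f(z)}$.
\end{proposition}

\begin{proof}
Only the Borel structure of $X$ will matter, so we may regard $X$ as a
subspace of $2^\omega$: identify $x$ with $(1_{U_n}(x))_n$, where $(U_n)$ is
a countable base.

Call $f\colon X^2\to2$ \emph{good} if there are a Borel map
$\varphi\colon2^\omega\to X$ and functions $c_m\colon X^2\to2$ such that,
for all $p,q\in2^\omega$ and all convergent sequences $z_m\to z$ in $X^2$,
\begin{equation}\tag{$*$}
 (p+q)(m)=c_m(z_m)\text{ for all }m
 \quad\Longrightarrow\quad(\varphi(p),\varphi(q))\in R_{f(z)}.
\end{equation}
If $f$ is good, Lemma~\ref{fix} gives an instance of the premise of $(*)$ in
which $z=(\varphi(p),\varphi(q))$. Then $z\in R_{f(z)}$, as required. By the
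monotone class theorem, it remains to check two things.

\smallskip
\emph{Every continuous $f$ is good.} Take $c_m=f$ and
$\varphi(p)=h(a_{p(0)},a_{p(1)},\dots)$. Under the premise of $(*)$, for all
large $m$ we have $p(m)+q(m)=f(z_m)=f(z)$, so
$(a_{p(m)},a_{q(m)})\in R_{f(z)}$ by (a). Now apply (b).

\smallskip
\emph{A pointwise limit $f$ of good functions $f^n$ is good.} Let
$\varphi^n$ and $(c^n_k)_k$ witness that $f^n$ is good. Fix a bijection
$\langle\cdot,\cdot\rangle\colon\omega^2\to\omega$, write
$p^n(k)=p(\langle n,k\rangle)$, and take
\[
 c_{\langle n,k\rangle}=c^n_k,\qquad
 \varphi(p)=h\bigl(\varphi^0(p^0),\varphi^1(p^1),\dots\bigr).
\]
Assume the premise of $(*)$. For each $n$ we have
$z_{\langle n,k\rangle}\to z$ as $k\to\infty$, and
$(p^n+q^n)(k)=c^n_k(z_{\langle n,k\rangle})$ for all $k$. Hence
$(\varphi^n(p^n),\varphi^n(q^n))\in R_{f^n(z)}$. Since $f^n(z)=f(z)$ for all
large $n$, (b) applies again.
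\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $x\mapsto(x,x,\dots)$ shows that $G\preceq_B G^*$. Suppose that $h$
is a Borel homomorphism from $G^*$ to $G$. Let $R_1=G$, and let $R_0$ be the
set of pairs of vertices, possibly equal, that have a common neighbour.

Any edge $(a_0,a_1)$ satisfies (a). Condition (b) holds for $R_1$ by
assumption. For $R_0$, suppose that $x_n$ and $y_n$ have a common neighbour
$w_n$ for all large $n$, and choose the remaining $w_n$ arbitrarily. Then $w$
is $G^*$-adjacent to $x$ and $y$, so $h(w)$ is a common neighbour of $h(x)$
and $h(y)$.

The sets $R_0$ and $R_1$ are analytic, and they are disjoint because $G$ is
triangle-free. So there is a Borel $f\colon X^2\to2$ equal to $1$ on $R_0$
and to $0$ on $R_1$. No $z$ satisfies $z\in R_{f(z)}$, contradicting
Proposition~\ref{diag}.
\end{proof}

\section{Further consequences}\label{sec:more}

A \emph{clique} is a set of pairwise adjacent vertices. By a \emph{perfect
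clique} we mean one homeomorphic to $2^\omega$.

\begin{theorem}
Let $G$ be an analytic graph on a Polish space $X$. Then $G^*\preceq_B G$ if
and only if $G$ has no edges or has a perfect clique.
\end{theorem}

\begin{proof}
If $G$ has no edges then neither does $G^*$, and $x\mapsto x_0$ is a
homomorphism. If $G$ has a perfect clique, any Borel injection of $X^\omega$
into that clique is a homomorphism. Conversely, suppose that $G$ has an edge
and that $h$ is a Borel homomorphism from $G^*$ to $G$.

Assume first that the cliques of $G$ have a finite maximum size $k\ge2$. Let
$R_1=G$. Let $R_0$ consist of the pairs $(x,y)$ for which there are pairwise
adjacent $w^1,\dots,w^{k-1}$, each adjacent to both $x$ and $y$. These sets
are analytic, and they are disjoint because there is no clique of size $k+1$.
Two distinct vertices of a $k$-clique satisfy (a). Condition (b) holds as
before: choose the witnesses coordinatewise, and apply $h$ to the resulting
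$k-1$ sequences. Analytic separation again contradicts
Proposition~\ref{diag}.

So for each $n$ there is a clique $\{v_s:s\in2^n\}$ of size $2^n$. The Borel
map $t\mapsto h\bigl((v_{t\res n})_n\bigr)$ sends distinct points of
$2^\omega$ to adjacent, hence distinct, vertices. Its range is an uncountable
analytic clique, and every uncountable analytic set contains a copy of
$2^\omega$ \cite[29.1]{Ke}.
\end{proof}

\begin{corollary}[Louveau \cite{Lo}]
Let $E$ be a Borel equivalence relation on a Polish space $X$ with at least
two classes, and let $\mathcal F$ be a proper filter on $\omega$ containing
the cofinite sets. There is no Borel $h\colon X^\omega\to X$ such that, for
all $x,y$,
\[
 h(x)\mathrel{E}h(y)\iff\{n:x_n\mathrel{E}y_n\}\in\mathcal F.
\]
\end{corollary}

\begin{proof}
Otherwise Proposition~\ref{diag} would apply with $R_0=E$,
$R_1=X^2\setminus E$ and any inequivalent $a_0,a_1$. Its conclusion fails for
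$f=1_E$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} also excludes universally measurable
homomorphisms from $G^*$ to $G$. Allow $\varphi$ to be $\mu$-measurable in
Lemma~\ref{fix} and in the definition of ``good''. Nothing else changes,
since $h\circ\psi$ is $\mu$-measurable whenever $\psi$ is $\mu$-measurable
and $h$ is universally measurable.
\end{remark}

\section{The Debs--Saint Raymond theorem}\label{sec:DS}

We use the conventions of \cite{DM}. For each countable $\alpha>0$ fix a
sequence $(\alpha_n)$, constantly $\beta$ if $\alpha=\beta+1$, and increasing
and cofinal in $\alpha$ if $\alpha$ is a limit. Let $L_0$ be a singleton, and
let $L_\alpha$ be the disjoint union of the \emph{blocks} $L_{\alpha_n}$,
$n\in\omega$. Thus $2^{L_\alpha}=\prod_n2^{L_{\alpha_n}}$.

Define partial functions $\ell_\alpha\colon2^{L_\alpha}\to2$ as follows:
$\ell_0$ is the identity, and $\ell_\alpha(x)=i$ if $\ell_{\alpha_n}(x_n)=i$
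for all large $n$. The $\alpha$th iterated Fr\'echet filter and ideal are
$F_\alpha=\ell_\alpha^{-1}(1)$ and $I_\alpha=\ell_\alpha^{-1}(0)$.

\begin{theorem}[Debs--Saint Raymond \cite{DS}]
For $1\le\alpha<\omega_1$, the sets $F_\alpha$ and $I_\alpha$ have disjoint
$\bS_{\alpha+1}$ supersets, but do not have disjoint $\bP_{\alpha+1}$
supersets.
\end{theorem}

We use two classical facts about subsets of $2^\omega$, for $\alpha\ge1$
\cite[22.16, 22.17]{Ke}.
\begin{enumerate}
\item[(i)] Any two $\bS_{\alpha+1}$ sets have disjoint $\bS_{\alpha+1}$
subsets with the same union. Consequently, disjoint $\bP_{\alpha+1}$ sets are
separated by a $\bD_{\alpha+1}$ set.
\item[(ii)] Every $\bD_{\alpha+1}$ set $A$ is a pointwise limit of sets
$A_j$ in the algebra $\mathcal A=\bigcup_{\beta<\alpha}\bD_{\beta+1}$.
\end{enumerate}
To see (ii), write $A=\bigcup_nS_{2n}$ and
$2^\omega\setminus A=\bigcup_nS_{2n+1}$, where each $S_n$ is a decreasing
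intersection $\bigcap_jS_{n,j}$ of sets in $\mathcal A$. Put $t\in A_j$ if
the least $n\le j$ with $t\in S_{n,j}$ exists and is even.

\begin{proof}
The positive assertion holds for $\alpha=0$ and follows by induction. Given
disjoint $\bS_\alpha$ sets $U_n\supseteq F_{\alpha_n}$ and
$V_n\supseteq I_{\alpha_n}$, consider the $\bS_{\alpha+1}$ sets
\[
 U=\{x:x_n\notin V_n\text{ for all large }n\},\qquad
 V=\{x:x_n\notin U_n\text{ for all large }n\}.
\]
We have $F_\alpha\subseteq U\setminus V$ and
$I_\alpha\subseteq V\setminus U$, so (i) gives the required sets. For the
negative assertion we prove the following.

\begin{claim}
Let $\alpha\ge1$, let $A\subseteq2^\omega$ be $\bD_{\alpha+1}$, and let
$e\colon L_\alpha\to\omega$ be injective. There is
$u\colon2^\omega\to2^{L_\alpha}$ such that $\ell_\alpha(u(t))=1_A(t)$ for all
$t$, and each bit $u(t)(s)$ depends only on $t\res e(s)$.
\end{claim}

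We argue by induction on $\alpha$. Take $A_j\to A$ as in (ii), with
$A_0=\emptyset$ and $A_j\in\bD_{\beta_j+1}$, where $\beta_j<\alpha$. Say that
$j$ \emph{fits} block $n$ if the conclusion of the claim holds for
$\alpha_n$, $A_j$ and the restriction of $e$ to that block. The constant zero
map shows that $0$ fits every block.

Each $j$ fits all but finitely many blocks. If $\alpha=1$, this is because
the blocks are singletons, $A_j$ is clopen and $e$ tends to infinity. If
$\alpha>1$, it follows from the induction hypothesis, since
$\alpha_n\ge\max(1,\beta_j)$ for all large $n$. Define $u$ on block $n$ using
the largest $j\le n$ that fits it. These indices tend to infinity with $n$,
so $\ell_\alpha(u(t))=\lim_j1_{A_j}(t)=1_A(t)$. This proves the claim.

If the negative assertion fails, (i) gives a $\bD_{\alpha+1}$ set
$A\supseteq I_\alpha$ disjoint from $F_\alpha$. Identify $L_\alpha$ with
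$\omega$, and apply the claim with $e$ the identity. Since $u(t)(m)$ depends
only on $t\res m$, the recursion $t(m)=u(t)(m)$ defines a point with
$u(t)=t$. Thus $\ell_\alpha(t)=1_A(t)$. If $t\in A$ then $t\in F_\alpha$, and
if $t\notin A$ then $t\in I_\alpha$. Both contradict the choice of $A$.
\end{proof}

\end{document}
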